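\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonlocality without Secret Key]{Compositions of PPT Maps and\\ Bell Nonlocality without Secret Key}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a state on $\bb C^5\otimes\bb C^5$ that violates a Bell inequality, and from which not one secret bit can be distilled, even with trusted devices, arbitrarily many copies and two-way public communication. Its tensor powers win games with probability close to one that classical players win with probability close to zero. The state is an output of a composition of two PPT channels, and the construction works for compositions of every length. Thus Christandl's PPT-squared conjecture cannot be repaired by allowing more factors, even if one asks only that nonlocality be destroyed, and even if the PPT condition is replaced by any fixed level of the symmetric extension hierarchy.
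\end{abstract}

\maketitle

\section{General Introduction}

A completely positive map between matrix algebras is called {\it PPT} if it remains completely positive when followed by the transpose. No entanglement can be distilled from the output of such a map, but secret key sometimes can \cite{HHHO}. In connection with the problem of passing this key through a repeater \cite{BCHW}, Christandl conjectured that a composition of two PPT maps is entanglement breaking.

Kennedy, Manor and Paulsen \cite{KMP} proved that the iterates of a PPT channel approach the entanglement breaking maps. It is now known that they arrive there after finitely many steps \cite{RJP,Pk}, and that the conjecture holds on $M_3$ \cite{CYT,CMW}. In general it is false. OpenAI \cite{O} found PPT maps $M_{10}\to M_6\to M_{10}$ whose composition is not entanglement breaking, and with them an entangled state that has no distillable key. Das, B\"auml and Horodecki \cite{DBH} showed that the cryptographic part of the conjecture survives: a composition of two PPT channels never carries secret key.

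So entanglement is not enough for {\it quantum key distribution (QKD)}. There is a stronger property that has been tied to secrecy since the work of Ekert \cite{E}. A state is {\it Bell nonlocal} if local measurements on it produce correlations that cannot be produced from shared randomness. The outcomes of such measurements cannot be fully known to an eavesdropper, and all of {\it device-independent} QKD rests on this fact (see, for example, \cite{AGM}). This leaves the following question.

\begin{ques}\label{question}
Can secret key be distilled from every Bell nonlocal state?
\end{ques}

The closest earlier result that we know is that of Farkas, Balanz\'o-Juand\'o, {\L}ukanowski, Ko{\l}ody\'nski and Ac\'in \cite{F}. They found nonlocal correlations that give no key in the standard device-independent protocols, in which the measurement settings are announced. Their attack uses this announcement, and their states, being entangled states of two qubits, do give key when the devices are trusted. In another direction, V\'ertesi and Brunner \cite{VB} found a nonlocal PPT state, and Arnon-Friedman and Leditzky \cite{AL} have conjectured that such states are useless for device-independent QKD.

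We prove that the answer to Question~\ref{question} is no. There is a nonlocal state with the property that, in every protocol, an eavesdropper can guess Alice's key with at most twice the error probability of Bob. Moreover, the gap between the quantum and classical winning probabilities of a game can be made arbitrarily close to one using states with this property. Hence there are nonlocal quantum correlations that give no key in any device-independent protocol.

The reason is that nonlocality, unlike key, can pass through any number of PPT channels. Along the way we obtain a counterexample to Christandl's conjecture on $M_6$. We also see that the PPT-cubed conjecture, discussed in \cite{Pk}, fails even in its weakened form for nonlocality, and that the theorem of \cite{KMP} has no version that is uniform in the dimension.

In Section 2, we fix our definitions and prove the form of the key breaking theorem that we need. In Section 3, we associate PPT maps to edge colourings of complete graphs and compose them. In Section 4, we show that these compositions give nonlocal states, and answer Question~\ref{question}. In Section 5, we treat the iterates of a single unital channel that satisfies a much stronger condition than PPT.

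\section{Basics}

For a finite set $V$ we write $M_V$ for the matrices indexed by $V$, with matrix units $E_{ij}$, and $e_i$ for the standard basis vectors. The matrix of all 1's, of whatever size, is $J$, the transpose map is $T$, and $\Ad_F(X)=FXF^*$. A {\it channel} is a completely positive (CP) trace-preserving map. A map $\phi$ is CP exactly when its Choi matrix $C_\phi=\sum_{i,j}E_{ij}\otimes\phi(E_{ij})$ is positive \cite{C}. It is {\it entanglement breaking} when $C_\phi$ is separable, and then $\id\otimes\phi$ sends every positive matrix to a separable one.

The PPT maps are closed under sums, tensor products, adjoints, and composition with CP maps on either side. The following standard observation lets us ignore normalization until the end.

\begin{lemma}\label{normalize}
If $\phi:M_q\to M_p$ is PPT, then $\phi=\psi\circ\Ad_F$ for a PPT channel $\psi:M_q\to M_p$ and a matrix $F\ge0$.
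\end{lemma}

\begin{proof}
Let $F=\phi^*(I)^{1/2}$, let $\Pi$ be its range projection and let $F^+$ be its generalized inverse. The map
\[ \psi(X)=\phi(F^+XF^+)+\tfrac1p\Tr\big((I-\Pi)X\big)I \]
is PPT and preserves the trace. Every Kraus operator of $\phi$ vanishes on the kernel of $F$, so $\psi(FXF)=\phi(\Pi X\Pi)=\phi(X)$.
\end{proof}

We describe Bell inequalities in terms of games. In a {\it game}, a referee draws a pair of questions from a known distribution on a finite set and sends one to Alice and one to Bob. Without communicating, they return answers from finite sets, and a fixed function of the questions and answers decides whether they win. The {\it classical value} is the largest winning probability when each answer is a function of the corresponding question. Players who share a state may instead answer by measuring their halves of it. The state is {\it nonlocal} if this allows them to exceed the classical value of some game. A separable state never does.

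We will use the concentration bound of Rao \cite{R}: {\it if the classical value of a game is less than $\lambda$, and $m$ independent instances are played at once, then the largest probability with which classical players win at least $\lambda m$ of them tends to zero as $m\to\infty$.}

\begin{lemma}\label{amplify}
Let $\rho$ be nonlocal and let $\eps>0$. For some $m$ there is a game of classical value less than $\eps$ that can be won with probability greater than $1-\eps$ using $\rho^{\otimes m}$.
\end{lemma}

\begin{proof}
Take a game for which $\rho$ beats the classical value, and let $\lambda$ lie strictly between the two winning probabilities. Ask the players to win at least $\lambda m$ out of $m$ instances, and apply Rao's bound and the law of large numbers.
\end{proof}

In a {\it key protocol} for $\rho$, Alice and Bob share $\rho^{\otimes m}$, for some $m$, and Eve holds a purification. For any finite number of rounds, Alice and Bob apply local operations and exchange messages from finite alphabets. They finish with keys $a,b\in\{1,\dots,L\}$. Eve learns the transcript $c$ of the messages, and nothing else that is in their laboratories. Once $c$ is fixed, the operations of each party compose to a CP map on that party's system. Hence the event $(c,a,b)$ is described by a positive operator of the form $A_{c,a}\otimes B_{c,b}$. This is the only feature of protocols that we use.

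We call $\rho$ {\it keyless} if in every key protocol Eve has a measurement, depending on $c$, whose outcome $e$ satisfies
\begin{equation}\label{keyless}
\Pr(e\ne a)\le 2\Pr(b\ne a).
\end{equation}
For a perfect secret key with $L\ge2$ the left side is at least $1/2$ and the right side is $0$. So the output of a protocol for a keyless state is always at trace distance at least $1/6$ from a perfect key, even a key of one bit. In particular, the distillable key of such a state is zero. Tensor powers of a keyless state are keyless by definition.

The next two results are not new in substance. They are a form of the key breaking theorem of \cite{O,DBH}, and we include a proof in order to have the inequality \eqref{keyless}. Recall the geometric mean $X\#Y=X^{1/2}(X^{-1/2}YX^{-1/2})^{1/2}X^{1/2}$ of positive definite matrices. It is symmetric in $X$ and $Y$, it is at most $(X+Y)/2$, and it is the largest Hermitian $H$ with $\left(\begin{smallmatrix}X&H\\H&Y\end{smallmatrix}\right)\ge0$ \cite[Section~4.1]{Bh}. By the formula, it is multiplicative on tensor products.

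\begin{lemma}\label{mean}
Let $\rho=(\phi\otimes\psi)(\Omega)$, where $\phi$ and $\psi$ are PPT and $\Omega\ge0$. Let $A_0,A_1,B_0,B_1\ge0$ and put $D_i=A_i\otimes B_i$. Then
\[ \big\|D_0^{1/2}\rho D_1^{1/2}\big\|_1\le\tfrac12\Tr\big(\rho\,(A_0\otimes B_1+A_1\otimes B_0)\big). \]
\end{lemma}

\begin{proof}
The left side equals $\Tr(\rho Z)$, where $Z=D_1^{1/2}UD_0^{1/2}$ for some unitary $U$. Note that $\left(\begin{smallmatrix}D_1&Z\\Z^*&D_0\end{smallmatrix}\right)\ge0$. Put $X_i=\phi^*(A_i)$, $Y_i=\psi^*(B_i)$ and $W=(\phi\otimes\psi)^*(Z)$. Since $(\phi\otimes\psi)^*$ is PPT, both
\[ \begin{pmatrix}X_1\otimes Y_1&W\\W^*&X_0\otimes Y_0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}X_1\otimes Y_1&W^*\\W&X_0\otimes Y_0\end{pmatrix} \]
are positive. Their average has off-diagonal entry $H=(W+W^*)/2$. If the $X_i$ and $Y_i$ are invertible, it follows that
\begin{align*}
H&\le (X_1\#X_0)\otimes(Y_1\#Y_0)=(X_1\#X_0)\otimes(Y_0\#Y_1)\\
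&=(X_1\otimes Y_0)\#(X_0\otimes Y_1)\le\tfrac12(X_1\otimes Y_0+X_0\otimes Y_1).
\end{align*}
In general we add $\delta I$ to each of them and let $\delta\to0$ in the resulting bound. Since $\Tr(\rho Z)$ is real, it equals $\Tr(\Omega H)$, and the lemma follows.
\end{proof}

\begin{prop}\label{nokey}
Let $\psi_1$ and $\psi_2$ be PPT channels and let $\tau$ be any bipartite state. Then $\rho=\big(\id\otimes(\psi_1\circ\psi_2)\big)(\tau)$ is keyless.
\end{prop}

\begin{proof}
Define a linear map $\theta$ by $(\id\otimes\psi_2)(\tau)=\sum_{i,j}\theta(E_{ij})\otimes E_{ij}$. This matrix and its partial transpose are positive, so $\theta$ is PPT. Now $\rho=(\theta\otimes\psi_1)(\sum_{i,j}E_{ij}\otimes E_{ij})$, so Lemma~\ref{mean} applies to every $\rho^{\otimes m}$.

Fix a protocol and a transcript $c$. Put $D_a=A_{c,a}\otimes B_{c,a}$, and let $\sigma_a$ be Eve's unnormalized state on the event $(c,a,a)$. If $K$ is the matrix of coefficients of the purification, then $KK^*=\rho^{\otimes m}$ and $\sigma_a=(K^*D_aK)^T$. The polar decompositions of the matrices $D_a^{1/2}K$, together with Lemma~\ref{mean}, give
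\[ \big\|\sigma_a^{1/2}\sigma_{a'}^{1/2}\big\|_1=\big\|D_a^{1/2}\rho^{\otimes m}D_{a'}^{1/2}\big\|_1
\le\tfrac12\big(\Pr(c,a,a')+\Pr(c,a',a)\big). \]
By a theorem of Barnum and Knill \cite{BK}, for any positive matrices $\sigma_1,\dots,\sigma_L$ there is a measurement $(N_e)$ with
\[ \sum_{a\ne e}\Tr(\sigma_aN_e)\le\sum_{a\ne a'}\big\|\sigma_a^{1/2}\sigma_{a'}^{1/2}\big\|_1. \]
Let Eve use this measurement. Summing over $c$, we get $\Pr(a=b\ne e)\le\Pr(b\ne a)$, which implies \eqref{keyless}.
\end{proof}

\begin{remark}\label{seed}
A keyless state is also of no use for expanding a key. Suppose that Alice and Bob begin with a secret seed $s$ of $r$ bits. For each value of $s$ they run a key protocol, so \eqref{keyless} and Fano's inequality bound the entropy of $a$, conditioned on everything that Eve holds, by
\[ H(a|E)\le r+H(a|E,s)\le r+1+2\Pr(b\ne a)\log_2L. \]
\end{remark}

\section{Colouring Maps}

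Let $V$ and $K$ be finite sets and let $u:V\times V\to K$ satisfy $u(i,j)=u(j,i)$. We think of $u$ as a colouring of the edges of the complete graph on $V$, with a loop at each vertex. Put $d_{ij}=e_{u(i,j)}-e_{u(i,i)}\in\bb C^K$. Given $\eps>0$, we set $t=1+|V|/\eps$ and define $\phi_{u,\eps}:M_K\to M_V$ by
\[ \phi_{u,\eps}(X)=\sum_{i,j}X_{u(i,j),u(i,j)}E_{ij}
+\sum_i\Big(\eps X_{u(i,i),u(i,i)}+t\sum_j\langle d_{ij},Xd_{ij}\rangle\Big)E_{ii}. \]
The first sum writes the diagonal of $X$ on the edges of the graph, and is usually not even a positive map. The terms with the large coefficient $t$ repair this, and the point is that they vanish at $X=J$.

\begin{lemma}\label{colour}
The map $\phi=\phi_{u,\eps}$ is PPT, and $\phi(J)=J+\eps I$. The entry $\phi(X)_{ii}$ depends only on the principal submatrix of $X$ indexed by the colours $u(i,j)$, $j\in V$.
\end{lemma}

\begin{proof}
The last claim is clear from the formula, and the second holds because $Jd_{ij}=0$. Since $u$ is symmetric we have $T\circ\phi=\phi$, so it remains to show that $C_\phi\ge0$.

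Given $y\in\bb C^K\otimes\bb C^V$, let $y_{ij}$ be its coordinate at $(u(i,j),i)$. Then
\[ \langle y,C_\phi y\rangle=\sum_{i,j}\overline{y_{ij}}\,y_{ji}+\eps\sum_i|y_{ii}|^2+t\sum_{i,j}|y_{ij}-y_{ii}|^2. \]
Write $c_i=y_{ii}$ and $z_{ij}=y_{ij}-c_i$, and use the Euclidean norm for both $c$ and $z$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{i,j}\overline{y_{ij}}\,y_{ji}
&=\Big|\sum_ic_i\Big|^2+2\operatorname{Re}\sum_{i,j}\overline{c_i}\,z_{ji}+\sum_{i,j}\overline{z_{ij}}\,z_{ji}\\
&\ge-2|V|^{1/2}\|c\|\,\|z\|-\|z\|^2.
\end{align*}
Therefore
\[ \langle y,C_\phi y\rangle\ge\eps\|c\|^2-2|V|^{1/2}\|c\|\,\|z\|+\frac{|V|}{\eps}\|z\|^2\ge0. \qedhere \]
\end{proof}

To compose these maps, we let the colours at one stage be the vertices at the next. A {\it tower of height $N$} on $[n]=\{1,\dots,n\}$ is a sequence $\cl S_0,\dots,\cl S_N$ of families of subsets of $[n]$ such that
\begin{itemize}
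\item $\cl S_0$ consists of the $n$ singletons,
\item $\cl S_N$ consists of the $n$ complements of singletons,
\item for $1\le j\le N$, the union of any two members of $\cl S_{j-1}$ is contained in a member of $\cl S_j$.
\end{itemize}
For example, we may take $n=2^N+1$ and let $\cl S_j$ consist of all the subsets of size $2^j$. We identify both $M_{\cl S_0}$ and $M_{\cl S_N}$ with $M_n$, by giving the label $x$ to $\{x\}$ and to $[n]\setminus\{x\}$, respectively.

\begin{prop}\label{chain}
For every tower of height $N\ge1$ there are PPT maps $\phi_j:M_{\cl S_j}\to M_{\cl S_{j-1}}$ whose composition $\Lambda=\phi_1\circ\cdots\circ\phi_N:M_n\to M_n$ satisfies
\begin{enumerate}
\item[(a)] $\Lambda(E_{xx})_{xx}=0$ for every $x\in[n]$,
\item[(b)] $\Lambda(J)=J+R$, where $R\ge0$ and $\Tr R\le n^{-3}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $S,S'\in\cl S_{j-1}$ choose $u_j(S,S')=u_j(S',S)\in\cl S_j$ containing $S\cup S'$, and let $\phi_j=\phi_{u_j,\eps_j}$. Put $\Lambda_0=\id$ and $\Lambda_j=\Lambda_{j-1}\circ\phi_j$. By Lemma~\ref{colour},
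\[ \Lambda_j(J)=\Lambda_{j-1}(J)+\eps_j\Lambda_{j-1}(I). \]
Since $\Lambda_{j-1}$ does not depend on $\eps_j$, we may choose $\eps_1,\dots,\eps_N$ in turn so that $\eps_j\Tr\Lambda_{j-1}(I)\le1/(Nn^3)$. This gives (b).

Say that a positive matrix $X\in M_{\cl S_j}$ {\it avoids} $x$ if $X_{SS}=0$ whenever $x\in S$. The rows and columns indexed by these sets $S$ then vanish. If $x\in S\in\cl S_{j-1}$, then every colour $u_j(S,S')$ contains $x$. So by Lemma~\ref{colour}, if $X$ avoids $x$, then so does $\phi_j(X)$. The matrix $E_{xx}\in M_{\cl S_N}$ avoids $x$, because its one non-zero entry is indexed by $[n]\setminus\{x\}$. Hence $\Lambda(E_{xx})\in M_{\cl S_0}$ avoids $x$, which is (a).
\end{proof}

\section{The Nonlocality Result}

We now show that properties (a) and (b) force nonlocality. The Bell inequality that we use is the Hardy-type inequality with which Yu and Oh \cite{YO} extended the example of \cite{VB} to higher dimensions. We write it as a game $\cl G_n$.

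Alice has two questions. To question $0$ she answers with a bit, and to question $1$ with an element of $[n]$. Bob has questions $0,1,\dots,n$ and always answers with a bit. The referee chooses uniformly among the following $2n+1$ pairs of questions, where $x$ ranges over $[n]$:
\begin{itemize}
\item on $(0,0)$, the players win if and only if Alice answers $1$,
\item on $(0,x)$, they win unless Alice answers $1$ and Bob answers $0$,
\item on $(1,x)$, they win unless Alice answers $x$ and Bob answers $1$.
\end{itemize}

\begin{lemma}\label{classical}
The classical value of $\cl G_n$ is at most $2n/(2n+1)$.
\end{lemma}

\begin{proof}
Let $x$ be Alice's answer to question $1$. To win on both $(0,0)$ and $(0,x)$, Bob must answer $1$ to question $x$. But then they lose on $(1,x)$.
\end{proof}

Let $P=J/n$, which is a rank one projection in $M_n$, and put
\[ F_0=\tfrac1nP+(I-P). \]

\begin{lemma}\label{bell}
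Let $\Lambda:M_n\to M_n$ be a CP map satisfying (a) and (b). Then the normalized Choi matrix $\rho$ of $\Ad_{F_0}\circ\Lambda$ is nonlocal.
\end{lemma}

\begin{proof}
There is a constant $\kappa>0$ such that, for all $A$ and $B$,
\[ \Tr\big(\rho(A\otimes B)\big)=\kappa\Tr\big(F_0\Lambda(A^T)F_0B\big). \]
Let $Q_x$ be the projection onto the span of $f_x=F_0^{-1}e_x$. On question $0$ Alice measures $\{P,I-P\}$, answering $1$ for $P$, and on question $1$ she measures $\{E_{xx}\}_{x\in[n]}$. On question $x\in[n]$ Bob measures $\{Q_x,I-Q_x\}$, answering $1$ for $Q_x$. His answer to question $0$ is irrelevant.

The probability of losing on $(1,x)$ is a multiple of
\[ \langle F_0f_x,\Lambda(E_{xx})F_0f_x\rangle=\Lambda(E_{xx})_{xx}=0. \]
So the players win with probability $(2n+\kappa\beta)/(2n+1)$, where
\[ \beta=\Tr\big(F_0\Lambda(P)F_0W\big),\qquad W=I-\sum_{x=1}^n(I-Q_x). \]
By Lemma~\ref{classical}, it suffices to show that $\beta>0$.

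We have $\|Pf_x\|^2=n$ and $\|(I-P)f_x\|^2=1-1/n$. Hence
\[ \Tr\big(P(I-Q_x)\big)=\frac{\|(I-P)f_x\|^2}{\|f_x\|^2}\le\frac{n-1}{n^2}, \]
and so $\Tr(PW)\ge1/n$. By (b), $F_0\Lambda(P)F_0=n^{-2}P+n^{-1}F_0RF_0$. Since $W\ge-(n-1)I$ and $\Tr(F_0RF_0)\le\Tr R\le n^{-3}$, we conclude that
\[ \beta\ge\frac1{n^3}-\frac{n-1}{n^4}=\frac1{n^4}. \qedhere \]
\end{proof}

\begin{prop}\label{channels}
For every tower of height $N\ge1$ on $[n]$ there are PPT channels $\psi_j:M_{\cl S_j}\to M_{\cl S_{j-1}}$ and a pure state $\tau$ on $\bb C^n\otimes\bb C^n$ such that $\big(\id\otimes(\psi_1\circ\cdots\circ\psi_N)\big)(\tau)$ is nonlocal.
\end{prop}

\begin{proof}
Take the maps of Proposition~\ref{chain}. For $j=1,\dots,N$ in turn, use Lemma~\ref{normalize} to write $\Ad_{F_{j-1}}\circ\phi_j=\psi_j\circ\Ad_{F_j}$. Then
\[ \Ad_{F_0}\circ\Lambda=\psi_1\circ\cdots\circ\psi_N\circ\Ad_{F_N}. \]
If $\tau$ is the normalized Choi matrix of $\Ad_{F_N}$, then the state in question is the state $\rho$ of Lemma~\ref{bell}.
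\end{proof}

Note that no post-selection is involved here. The maps $\psi_j$ preserve the trace, and the players always answer. We can now prove our main result.

\begin{thm}\label{main}
There is a state $\rho$ on $\bb C^5\otimes\bb C^5$ that is both nonlocal and keyless. Moreover, for every $\eps>0$ there is a game of classical value less than $\eps$ that can be won with probability greater than $1-\eps$ using a keyless state.
\end{thm}

\begin{proof}
Apply Proposition~\ref{channels} to the tower of height $2$ formed by the subsets of $[5]$ of sizes $1$, $2$ and $4$. The resulting nonlocal state $\rho$ is keyless by Proposition~\ref{nokey}. So are its tensor powers, and Lemma~\ref{amplify} gives the second statement.
\end{proof}

\begin{cor}
There are quantum correlations that violate a Bell inequality and from which no secure device-independent protocol can extract a secret bit, whether or not it announces the measurement settings.
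\end{cor}

\begin{proof}
Take the correlations obtained from $\rho$ in Lemma~\ref{bell}. Eve may supply devices that measure a fresh copy of $\rho$ in each round, and keep the purifications. With these devices any protocol is a key protocol for $\rho$, so \eqref{keyless} holds.
\end{proof}

A different tower gives a small counterexample to Christandl's conjecture in which all three algebras are the same.

\begin{cor}
There are PPT channels $\psi_1,\psi_2:M_6\to M_6$ such that $\id\otimes(\psi_1\circ\psi_2)$ has a nonlocal output. In particular, $\psi_1\circ\psi_2$ is not entanglement breaking.
\end{cor}

\begin{proof}
Identify $[6]$ with $\bb Z_6$, and let $\cl S_1$ consist of the six translates of $D=\{0,1,3\}$. Since $D-D=\bb Z_6$, any two points lie in a common translate. For the same reason any two translates meet, so their union has at most five points. Thus we have a tower of height $2$, and Proposition~\ref{channels} applies.
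\end{proof}

\begin{remark}
We do not know whether Christandl's conjecture holds on $M_4$ or on $M_5$. Theorem~\ref{main} also does not settle the conjecture of \cite{AL}, which concerns all bound entangled states. It shows that the conclusion of that conjecture holds for some nonlocal ones.
\end{remark}

\section{Iterates of Extendible Maps}

One might hope that a stronger hypothesis than PPT would destroy nonlocality after a fixed number of steps. The natural candidates come from the hierarchy of Doherty, Parrilo and Spedalieri \cite{DPS}. We say that $\phi:M_q\to M_p$ is {\it PPT of order $k$} if
\[ \phi=(\id\otimes\Tr^{\otimes(k-1)})\circ\chi \]
for a CP map $\chi:M_q\to M_p^{\otimes k}$ whose values are supported on the symmetric subspace, and which remains CP when any set of the $k$ factors is transposed. Such a map is PPT, and by \cite{DPS} a map is PPT of every order exactly when it is entanglement breaking. It is immediate that the maps that are PPT of order $k$ are closed under sums, tensor products, precomposition with CP maps and isometric embeddings of the output space.

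We first extend Lemma~\ref{colour}. The word ``avoids'' has the same meaning as in the proof of Proposition~\ref{chain}.

\begin{lemma}\label{orderk}
Let $V$ and $K$ be families of subsets of $[n]$ such that every union of at most $2k$ members of $V$ is contained in a member of $K$. Let $F\in M_V$ be positive with $FJF\ne0$, and let $\delta>0$. Then there is a CP map $\phi:M_K\to M_V$ such that
\begin{enumerate}
\item $\Ad_F\circ\phi$ is PPT of order $k$,
\item $J\le\phi(J)\le J+\delta I$,
\item if $X\ge0$ avoids $x$, then so does $\phi(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $A$ and $B$ range over the non-empty subsets of $V$ with at most $2k$ elements. Choose $u(B)\in K$ containing the union of the members of $B$, and put $d_{AB}=e_{u(B)}-e_{u(A)}$. For $U\subseteq V$ let $\Gamma_U=\bb E\,(gg^T)^{\otimes k}$, where $g$ is a standard Gaussian vector in $\bb R^U\subseteq\bb C^V$. This matrix is supported on the symmetric subspace of $(\bb C^U)^{\otimes k}$, and it is positive definite there, since the vectors $g^{\otimes k}$ span that subspace.

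Let $G=J^{\otimes k}+\eps\Gamma_V$ with $\eps>0$. For $\alpha,\beta\in V^k$, write $[\alpha]$ for the set of entries of $\alpha$, and write $u_{\alpha\beta}=u([\alpha]\cup[\beta])$. Define
\[ \chi(X)=\sum_{\alpha,\beta}G_{\alpha\beta}X_{u_{\alpha\beta},u_{\alpha\beta}}E_{\alpha\beta}
+t\sum_{A\subseteq B}\langle d_{AB},Xd_{AB}\rangle\Gamma_A. \]
The entry $\chi(X)_{\alpha\beta}$ is unchanged by every permutation of its $2k$ indices. So $\chi(X)$ is supported on the symmetric subspace and is fixed by every partial transpose.

We claim that $\chi$ is CP for large $t$. It is enough to test $C_\chi$ on vectors $y=\sum_{l\in K}e_l\otimes y_l$ with each $y_l$ symmetric. For these, $\langle y,C_\chi y\rangle=q_1(y)+tq_2(y)$, where
\begin{align*}
q_1(y)&=\sum_{\alpha,\beta}G_{\alpha\beta}\,\overline{y_{u_{\alpha\beta}}(\alpha)}\,y_{u_{\alpha\beta}}(\beta),\\
q_2(y)&=\sum_{A\subseteq B}\big\langle y_{u(B)}-y_{u(A)},\Gamma_A(y_{u(B)}-y_{u(A)})\big\rangle\ge0.
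\end{align*}
Both forms depend only on the array of numbers $y_{u(B)}(\alpha)$ with $[\alpha]\subseteq B$, and we regard them as forms on the vector space of all the arrays that arise. Suppose that $q_2(y)=0$. Taking $A=[\alpha]$, we see that each $y_{u(B)}(\alpha)$ in the array equals $c(\alpha):=y_{u([\alpha])}(\alpha)$. The vector $c$ is symmetric and $q_1(y)=\langle c,Gc\rangle$, which is strictly positive unless the array is zero. By compactness of the unit sphere, $q_1+tq_2\ge0$ for large $t$. This proves the claim.

Let $s(Y)=\Tr(FYF)/\Tr(FJF)$, a positive functional with $s(J)=1$, and put $\phi=(\id\otimes s^{\otimes(k-1)})\circ\chi$. A multiple of $\Ad_{F^{\otimes k}}\circ\chi$ is the extension required for (1). Since $\chi(J)=G$, we have $\phi(J)=J+\eps(\id\otimes s^{\otimes(k-1)})(\Gamma_V)$, so (2) holds when $\eps$ is small.

Finally, let $X$ avoid $x$, let $x\in S\in V$ and let $\alpha_1=S$. The entry $\chi(X)_{\alpha\alpha}$ involves only the rows $u(B)$ of $X$ with $[\alpha]\subseteq B$, and these vanish because $x\in u(B)$. As $\chi(X)\ge0$, all of its rows with $\alpha_1=S$ vanish. Hence $\phi(X)_{SS}=0$, which is (3).
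\end{proof}

\begin{thm}\label{iterates}
Let $N,k\ge1$ and $\eps>0$. There are a unital channel $\Phi$ on a matrix algebra that is PPT of order $k$, a state $\tau$, and a game of classical value less than $\eps$ that can be won with probability greater than $1-\eps$ using $(\id\otimes\Phi^N)(\tau)$. If $N\ge2$, this state is keyless.
\end{thm}

\begin{proof}
Let $n=(2k)^N+1$ and let $\cl S_j$ consist of the subsets of $[n]$ of size $(2k)^j$. We repeat the proofs of Propositions~\ref{chain} and~\ref{channels}, but now choose $\phi_j$, $\psi_j$ and $F_j$ together. Suppose that $\Lambda_{j-1}=\phi_1\circ\cdots\circ\phi_{j-1}$ satisfies $\Lambda_{j-1}(J)\ge J$ and
\[ \Ad_{F_0}\circ\Lambda_{j-1}=\psi_1\circ\cdots\circ\psi_{j-1}\circ\Ad_{F_{j-1}}. \]
Evaluating at $J$ shows that $F_{j-1}JF_{j-1}\ne0$. So we may take $\phi_j$ from Lemma~\ref{orderk}, with $V=\cl S_{j-1}$, $K=\cl S_j$, $F=F_{j-1}$ and $\delta\Tr\Lambda_{j-1}(I)\le1/(Nn^3)$. We then write $\Ad_{F_{j-1}}\circ\phi_j=\psi_j\circ\Ad_{F_j}$. The formula in the proof of Lemma~\ref{normalize} shows that the channel $\psi_j$ is PPT of order $k$.

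As before, $\Lambda_N$ satisfies (a) and (b), so $\id\otimes(\psi_1\circ\cdots\circ\psi_N)$ has a nonlocal output. By Lemma~\ref{amplify}, after replacing each $\psi_j$ by the same tensor power, we may assume that the output for some state $\tau_0$ wins a game of the required kind.

It remains to combine the channels $\psi_j:M_{p_j}\to M_{p_{j-1}}$ into one unital channel. Let $L=\max_jp_j$ and $H_j=\bb C^{p_j}\otimes\bb C^{L^{N-j}}$, and define channels $\psi_j':B(H_j)\to B(H_{j-1})$ by
\[ \psi_j'(X\otimes Y)=\psi_j(X)\otimes\frac{\Tr Y}{L^{N-j+1}}I. \]
Since $\Tr\psi_j(I)=p_j\le L$, we have $\psi_j'(I)\le I$. For an operator $X$ on $H_0\oplus\cdots\oplus H_N$, with diagonal blocks $X_j$, set
\[ \Psi(X)=\psi_1'(X_1)\oplus\cdots\oplus\psi_N'(X_N)\oplus0,\qquad
\Phi(X)=\Psi(X)+\frac{\Tr X_0}{\dim H_0}\big(I-\Psi(I)\big). \]
The matrix $I-\Psi(I)$ is positive and has trace $\dim H_0$. Hence $\Phi$ is a unital channel that is PPT of order $k$. On operators supported on $H_N$, the map $\Phi^N$ agrees with $\psi_1'\circ\cdots\circ\psi_N'$. So we let $\tau$ be $\tau_0$, with Bob's half placed in $H_N$, and Bob discards the second factor of $H_0$ before he plays. The last statement follows from Proposition~\ref{nokey}.
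\end{proof}

\begin{remark}
Since separable states cannot beat the classical value, the channel of Theorem~\ref{iterates} satisfies $\|\Phi^j-\Theta\|_\diamond\ge2-4\eps$ for every entanglement breaking channel $\Theta$ and every $j\le N$. (If $j<N$, Bob applies $\Phi^{N-j}$ himself.) The largest possible distance between two channels is $2$. Thus the convergence proved in \cite{KMP} can be delayed for as long as we like. Taking the direct sum of these channels over all $N$, with $\eps=1/N$, gives a unital PPT channel on a separable Hilbert space whose iterates all lie at distance exactly $2$ from the entanglement breaking channels.
\end{remark}

\end{document}
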